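# Beyond two primes: surjectivity of $x^Ny^N$ on finite simple groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\omega(N)$ be the number of distinct prime divisors of $N$, and let $w_N$ be the word map $(x,y)\mapsto x^Ny^N$. Simple groups are finite and non-abelian. The *rank* $r$ of a group of Lie type is that of the ambient algebraic group, so only the groups $\mathrm{PSL}_2(q)$ have rank 1.

**Previous results.** Guralnick, Liebeck, O'Brien, Shalev and Tiep [GLOST] proved that $w_N$ is surjective on every simple group if $\omega(N)\le2$. For more primes, the best result I know is that there exists a function $f$ such that $w_N$ is surjective whenever $\omega(N)\le k$ and the rank, or alternating degree, is at least $f(k)$. This is [GLOST, Theorem 4], completed for linear and unitary groups by Larsen and Tiep [LT1]. It is stated without a bound on $f$, and it does not apply in small rank.

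**New results.**

**Theorem A.** *For all but finitely many simple groups $S$ of Lie type of rank $r\ge2$, the map $w_N$ is surjective on $S$ for every $N$ with*
$$\omega(N)\le\max(3,\ r/2).$$

The finite exceptional set does not depend on $N$; I do not determine it. There are two consequences.

* **Three primes.** The two-prime theorem extends to $N=p^aq^b\ell^c$ on all but finitely many simple groups outside the family $\mathrm{PSL}_2$. (Large alternating groups are covered by [GLOST].) For that family, Proposition 7 determines exactly when $w_N$ is surjective.
* **Linear growth.** For groups of Lie type one can take $f(k)=2k$ for all large $k$. Assuming Schinzel's Hypothesis H, the constant $1/2$ in Theorem A is best possible (Proposition 8).

The main tool extends Gow's theorem, quoted as (Q2) below, to elements that are not semisimple. We regard $B_2$ as $C_2$, $D_3$ as $A_3$, and $B_r$ in characteristic 2 as $C_r$.

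**Theorem B.** *Let $G$ be a simply connected group of Lie type of rank $r$ over $\mathbb F_q$. Suppose that either*

(a) *$q\ge q_0(r)$, and $G$ is not a Suzuki group, a Ree group or $\mathrm{Sp}_4(2^e)$; or*

(b) *$r\ge r_0$, and $G$ is linear, unitary, or symplectic of odd characteristic.*

*Then the product of any two regular semisimple classes contains every non-central element of $G$, except possibly the central multiples of transvections in types $A$ and $C$.*

Earlier results of this kind restrict the classes, the target or the field; see [EG], [Le], [LTT] and [Sh]. The proofs of Thompson's conjecture [LT2], [LWZ] use specially chosen classes. Here the class is dictated by $N$.

In [GLOST] every element of a simple group is shown to be a product of three 2-elements, and it is asked when two suffice. We answer this for large classical groups.

**Corollary C.** *Apart from finitely many groups and the groups $\mathrm{PSL}_2(q)$ with $q\equiv3\pmod 8$, every element of a simple classical group is a product of two 2-elements.*

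## 2. Quoted results

Throughout, $p$ is the defining characteristic. An *$N'$-element* is an element of order prime to $N$. Every $N'$-element is an $N$th power. The *support* of a matrix is the codimension of its largest eigenspace over $\overline{\mathbb F}_q$.

**(Q1)** [EG] Every element of a simple group of Lie type is a product of two $p$-elements.

**(Q2)** [Go], [GT2, Lemma 5.1] In a quasisimple simply connected group of Lie type, the product of two regular semisimple classes contains every non-central semisimple element.

**(Q3)** [GT1, Theorem 1.1], with the primes listed in [GLOST, Table 1]. Let $m>12$. In each group below, every non-central element is a product of two elements whose orders involve only primes $\ell\ne p$ such that the order of $q$ modulo $\ell$ is in the indicated set.

| Group | $m$ odd | $m$ even |
|---|---|---|
| $\mathrm{Sp}_{2m}(q)$ | $\{m,2m\}$ | $\{m/2,m,2m\}$ |
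| $\Omega^+_{2m}(q)$ | $\{m,2m-2\}$ | $\{m-1,2m-2\}$ |
| $\Omega^-_{2m}(q)$ | $\{2m-2,2m\}$ | $\{2m-2,2m\}$ |

**(Q4)** [Gl], [LT1, Theorem A] In quasisimple groups of Lie type of bounded rank, $|\chi(g)|/\chi(1)\to0$ as $q\to\infty$, uniformly over non-central $g$ and irreducible $\chi\neq1$.

**(Q5)** Let $G$ be $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$, $\mathrm{Sp}_n(q)$ or $\Omega^\pm_n(q)$ with $n$ large, and let $\chi$ range over $\mathrm{Irr}(G)$.

* $|\chi(g)|/\chi(1)\le\chi(1)^{-\sigma\,\mathrm{supp}(g)/n}$ for an absolute constant $\sigma>0$ [LT1, Theorem 5.5].
* For each $\epsilon>0$ there is $\delta>0$ such that $|C_G(x)|\le|G|^\delta$ implies $|\chi(x)|\le\chi(1)^\epsilon$ [GLT, Theorem 1.3].
* For fixed $s>0$, $\sum_{\chi\ne1}\chi(1)^{-s}\to0$ as $n\to\infty$, uniformly in $q$ [LS, Theorem 1.2].

We also use Frobenius' formula: the number of pairs in $x^G\times y^G$ with product $g$ is
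$$\frac{|x^G|\,|y^G|}{|G|}\sum_{\chi}\frac{\chi(x)\chi(y)\overline{\chi(g)}}{\chi(1)}.\tag{1}$$

## 3. Elements of small support

In this section $I$ is $\mathrm{GL}_n(q)$, $\mathrm{GU}_n(q)$, $\mathrm{Sp}_n(q)$ or $\mathrm O^\pm_n(q)$, with $q$ odd in the orthogonal case. Let $G$ be the corresponding subgroup $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$, so that $I/G$ is abelian. Let $V=K^n$ be the natural module. The bar denotes the involution of $K$ in the unitary case and the identity otherwise.

An element $a\in I$ is *separable* if its characteristic polynomial $f_a$ is squarefree. A *reflection* is any $\rho\in I$ with $\operatorname{rank}(\rho-1)=1$; transvections are included. We use these standard facts (see [W]).

* Separable isometries of two spaces of the same kind with equal characteristic polynomials are conjugate by an isometry. In the orthogonal case one must also require that their eigenspaces for $1$, and for $-1$, be isometric.
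* Outside the symplectic case, two reflections in the same coset of $G$ are $I$-conjugate.
* A separable orthogonal $a$ has the following eigenvalues in $\{\pm1\}$. For odd $n$ it has only $\det a$. For even $n$ it has neither if $\det a=1$, and both if $\det a=-1$.

The first lemma is a finite-field form of the hypergeometric construction of Levelt and Beukers–Heckman [BH].

**Lemma 1.** *Let $a,b\in I$ be separable with $f_a\ne f_b$. In the orthogonal case assume that $f_a,f_b$ are coprime and $\det a\neq\det b$. Then $a\rho\in b^I$ for some reflection $\rho$. In the symplectic case the class of $\rho$ can be prescribed. If $f_a,f_b$ are coprime, the line $[V,\rho]$ generates $V$ as a $K[a]$-module.*

*Proof.* Split off the kernel of $\gcd(f_a,f_b)(a)$, on which we let $\rho$ act trivially. This reduces us to coprime polynomials.

Put $R=f_b/f_a$ and $\delta=R(0)=\det b/\det a$. For $P\in K[X^{\pm1}]$, let $\phi(P)$ be the constant term of the expansion of $PR$ at $\infty$, minus that of its expansion at $0$. Then
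$$\phi(1)=1-\delta,\qquad R(Y)=1+\sum_{i\ge1}\phi(X^i)Y^{-i},\qquad \phi(P)=\sum_{f_a(\alpha)=0}\frac{P(\alpha)f_b(\alpha)}{\alpha f_a'(\alpha)},$$
the last by the residue theorem. So $\phi$ is a functional on $E=K[X^{\pm1}]/(f_a)$ whose kernel contains no nonzero ideal.

Let $a_0$ be multiplication by $X$ on $E$, and put $\rho(P)=P-\phi(P)$. The determinant formula for a rank-one perturbation gives
$$\det(Y-a_0\rho)=f_a(Y)\Big(1+\sum_{i\ge1}\phi(X^i)Y^{-i}\Big)=f_b(Y).$$
This settles the linear case.

In the other cases put $P^*(X)=\bar P(X^{-1})$. Then $R^*=\bar\delta R$ and $\delta\bar\delta=1$, so
$$\phi(P^*)=-\delta\,\overline{\phi(P)}.$$
The form $B(P_1,P_2)=\phi(P_1P_2^*)$ is non-degenerate and $a_0$-invariant. It is also $\rho$-invariant, since
$$B(\rho P_1,\rho P_2)-B(P_1,P_2)=\phi(P_1)\overline{\phi(P_2)}\,\big(\delta-1+(1-\delta)\big)=0.$$

In the unitary case, choose $c\neq 0$ with $\bar c/c=-\bar\delta$. Then $B/c$ is Hermitian, and we identify $(E,a_0)$ with $(V,a)$.

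In the symplectic case, $\phi$ kills $1$ and every $X^i+X^{-i}$, so $B$ is alternating. Rescaling $B$ before making the identification gives each class of transvections.

In the orthogonal case $\delta=-1$, so $B$ is symmetric.

* For odd $n$, scale $B$ so that the $\pm1$-eigenline of $a_0$ is isometric to that of $a$.
* For even $n$, the existence statement is symmetric in $a$ and $b$, so assume $\det a=1$. Scale $B$ so that the fixed line of $a_0\rho$ is isometric to that of $b$.

In both cases $(E,a_0)\cong(V,a)$. By Witt cancellation, the remaining eigenline of $a_0\rho$ is isometric to that of $b$.

Finally, $a$ and $a\rho$ induce the same map on $V/K[a][V,\rho]$. This quotient is therefore zero if $f_a,f_b$ are coprime. ∎

In particular, the following holds in $\mathrm{SL}$, $\mathrm{SU}$ and $\mathrm{Sp}$.

**(T)** *If $a,b\in G$ are separable and $f_a\ne f_b$, then every transvection lies in $(a^{-1})^Ib^I$.*

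**Lemma 2.** *An element $g\in I$ is a product of $\operatorname{rank}(g-1)$ reflections in each of these cases: $I$ is linear or unitary; $I$ is symplectic, $q$ is odd and $g^2\ne1$; $I$ is orthogonal and $g$ is not unipotent.*

*Proof.* The last two cases are contained in theorems of Dieudonné [D] and Scherk [Sc]. In the first case let $g\ne1$. By induction it suffices to find a reflection that agrees with $g$ on $\ker(g-1)$ and on one further vector $w$.

For $\mathrm{GL}$, take any $w$ with $gw\ne w$. Fix pointwise a hyperplane containing $\ker(g-1)$ but neither $w$ nor $gw$, and send $w$ to $gw$.

For $\mathrm{GU}$, polarization gives $w$ with $\langle w,u\rangle\ne0$, where $u=w-gw$. Take $y\mapsto y-\langle y,u\rangle u/\langle w,u\rangle$. This is unitary because $\langle u,u\rangle=\langle w,u\rangle+\langle u,w\rangle$. ∎

The next proposition is the key step. We build $g$ one reflection at a time, passing through elements with a large cyclic centralizer. That centralizer is used to move the next reflection into the required position.

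**Proposition 3.** *Let $g\in I$ be a product of $k=\operatorname{rank}(g-1)$ reflections, where $2\le k\le n/20$. Let $a,b\in I$ be separable with $ag\in bG$. Then $a'g\in b^I$ for some $a'\in a^I$.*

*Proof.* **Step 1: notation.** In the linear case put $M=V\oplus V^*$, with its natural symmetric pairing. Otherwise put $M=V$. Write $|M|=\kappa^n$.

Each reflection has a *root vector* $u\in M$. It has the form $w\mapsto w-c\langle w,u\rangle u$, except in the linear case, where it is $w\mapsto w-\varphi(w)e$ and $u=(e,\varphi)$. Its conjugate by $h\in I$ depends only on $hu$.

Consider an orthogonal decomposition $M=M_0\perp M_1$. Here $M_0=0$, except in the orthogonal case, where $\dim M_0\le2$ and $\dim M_1$ is even. Write $|M_1|=Q^2$ with $Q=q^m$. Then $Q\ge\kappa^{n/2-1}$.

The usual field-extension construction makes $M_1$ a free module of rank one over a $K$-algebra $A$, isomorphic to $\mathbb F_{Q^2}$ or $\mathbb F_Q\times\mathbb F_Q$. The group $T$ of elements of norm 1 over $\mathbb F_Q$, acting trivially on $M_0$, is a cyclic subgroup of $I$ of order $Q\pm1$. It maps onto $I/G$, except in the orthogonal case, where it maps onto $\mathrm{SO}/\Omega$.

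For every nontrivial additive character $\Psi$ of $A$, Weil's bound for split and non-split Kloosterman sums gives
$$\Big|\sum_{t\in T}\Psi(t)\Big|\le2\sqrt Q.\tag{2}$$

**Step 2: special elements.** Call $z\in I$ *special* if it is separable and, for some such structure, it acts on $M_1$ as an element of $T$ and satisfies $z^2=1$ on $M_0$.

We claim that for $n\ge40$, every coset of $G$ contains a special element whose eigenvalues on $V/M_0$ are not roots of $f_af_b$.

In the orthogonal case, first choose $M_0$ and $z|_{M_0}$ according to the required determinant. The coset then leaves at least $(Q-1)/(q+1)$ choices of $\tau\in T$. View $\tau$ as a root of unity. The eigenvalues on $V/M_0$ are $\tau^{q^i}$, $\tau^{(-q)^i}$ or $\tau^{\pm q^i}$, according to the type, with $0\le i<m$.

A repetition among them forces $\tau^{q^i}=\tau^{\pm1}$ for some $1\le i\le m/2$. This excludes fewer than $4\sqrt Q$ values of $\tau$. The roots of $f_af_b$ exclude at most $2n$ more. Since $m\ge19$ and $n\le2m+2$, we have $(Q-1)/(q+1)>4\sqrt Q+2n$. This proves the claim.

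**Step 3: the inductive statement.** Call a subspace $U$ *$z$-free* if $\dim(U+zU+z^2U)=3\dim U$. If $[V,h]\subseteq U$, then $z$ and $zh$ give the same space $U+zU+z^2U$. In that case $U$ is $z$-free if and only if it is $zh$-free.

We prove the proposition by induction on $k\ge1$, with two modifications. For $k=1$ we assume that $f_a,f_b$ are coprime. In the orthogonal case we also prove that $a'$ can be chosen so that $[V,g]$ is $a'$-free.

For $k=1$, Lemma 1 gives $\rho$ with $a\rho\in b^I$. It lies in $gG$, and so it is conjugate to $g$; in the symplectic case we prescribe its class. Freeness follows from the last assertion of Lemma 1.

Now let $k\ge2$, and write $g=g_1\rho_k$, where $g_1$ is the product of the first $k-1$ reflections. Put $U=[M,g_1]$, and let $u$ be a root vector of $\rho_k$. Since $g-1$ has rank $k$, we have $|U|=\kappa^{k-1}$ and $u\notin U$. In the linear case neither component of $u$ lies in $U$.

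Choose a special $z\in ag_1G$ as in Step 2. Then $f_z$ is coprime to $f_b$, and also to $f_a$ if $k=2$. For the eigenvalues $\pm1$ in the orthogonal case, this holds because the determinants are opposite.

By induction, after conjugating $z$ we have $z=a'g_1$ with $a'\in a^I$. In the orthogonal case $U$ is $a'$-free, hence $z$-free. As $z^2=1$ on $M_0$, we have in all cases
$$U\cap M_0=0.$$

Lemma 1 gives a conjugate $\rho=h_0\rho_kh_0^{-1}$ with $z\rho\in b^I$. Put $v=h_0u$. The component $v_1$ of $v$ in $M_1$ satisfies $Av_1=M_1$. This follows from Lemma 1, or in the linear case from the fact that both components of $v$ are nonzero.

**Step 4: positioning the last reflection.** We count the $t\in T$ with
$$\langle tv,w\rangle=\langle u,w\rangle\quad\text{for all }w\in U.\tag{3}$$
If $\psi$ is a nontrivial additive character of $K$, their number is
$$\frac1{|U|}\sum_{w\in U}\sum_{t\in T}\psi(\langle tv-u,w\rangle).$$
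For $0\ne w\in U$, the character $\alpha\mapsto\psi(\langle\alpha v_1,w\rangle)$ of $A$ is nontrivial, since $w\notin M_0$. By (2), there are at least $(Q-1)\kappa^{-k}-2\sqrt Q$ solutions. Since $Q\ge\kappa^{9k}$ and $\kappa^k\ge4$, this exceeds $\kappa^{3k}$.

Discard those $t$ for which $tv\in U$, or in the linear case either component of $tv$ lies in $U$. In the orthogonal case, discard all $t$ with $P(z)tv\in U+zU+z^2U$ for some nonzero polynomial $P$ of degree at most 2. Such a $P(z)$ is invertible on $M_1$, so $t\mapsto P(z)tv$ is injective. In every case at most $\kappa^{3k}$ elements are discarded. Fix a remaining solution $t$ of (3).

We have $\langle tv,tv\rangle=\langle u,u\rangle$. By (3) and Witt's theorem, some $h\in I$ fixes $U$ pointwise and sends $u$ to $tv$. In the linear case we use the analogous elementary fact: a system of independent vectors and independent functionals is determined up to $\mathrm{GL}(V)$ by its matrix of pairings.

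The element $h$ fixes $[M,g_1]$ pointwise, and $[M,h]\subseteq U^\perp=\ker(g_1-1)$. So both products of $h-1$ and $g_1-1$ vanish, and $h$ commutes with $g_1$. Since $t$ commutes with $z$,
$$a'\,hgh^{-1}=a'g_1\,t\rho t^{-1}=t(z\rho)t^{-1}\in b^I.$$
In the orthogonal case, $[V,hgh^{-1}]=U+\langle tv\rangle$ is $z$-free by the choice of $t$, hence $a'$-free. Conjugating by $h^{-1}$ completes the induction. ∎

## 4. Proof of Theorem B

### Large rank

The division into large and small support comes from [LST1]. The next lemma is a routine consequence of (Q5); compare [LT1], [LTT] and [Sh].

**Lemma 4.** *Let $G$ be as in (Q5), with $n$ sufficiently large. If $x,y$ are regular semisimple and $\mathrm{supp}(g)\ge n/20$, then $g\in x^Gy^G$.*

*Proof.* The centralizers of $x$ and $y$ have order $|G|^{O(1/n)}$. Hence $|\chi(x)|,|\chi(y)|\le\chi(1)^{\sigma/80}$ for large $n$. The nontrivial characters contribute at most $\sum_{\chi\ne1}\chi(1)^{-\sigma/40}<1$ in absolute value to the sum in (1). ∎

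*Proof of Theorem B(b).* In these groups regular semisimple elements $x,y$ are separable, and their $I$-classes are $G$-classes. By Lemma 4 and (Q2), we may assume that $g$ is not semisimple and has support $k<n/20$.

The eigenvalue $\lambda$ with the largest eigenspace is unique, so it defines a scalar in $I$. Write $g=\lambda g'$. If $k=1$, then $g'$ is a transvection and $\lambda\in Z(G)$, which is the excluded case. If $k\ge2$, apply Lemma 2 and Proposition 3 to $g'$, with $a=x^{-1}$ and $b=\lambda^{-1}y$. This gives $g\in x^Iy^I$. ∎

### Large fields

Let $G=\mathbf G^F$ be as in Theorem B(a), with Weyl group $W$. For a parabolic subgroup $\mathbf P$, let $c(g,\mathbf P)$ be the codimension of the fixed variety of $g$ in $\mathbf G/\mathbf P$.

**Lemma 5.** *Let $g\in\mathbf G$ be non-semisimple. In types $A$ and $C$, assume $\mathrm{supp}(g)\ge2$. Then every parabolic subgroup of $W$ of corank $j\ge1$ is conjugate to a standard one $W_J$ with $c(g,\mathbf P_J)>j$.*

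*Proof.* The closure of the class of the unipotent part of $g$ contains a root element $u$. By semicontinuity, $c(g,\mathbf P)\ge c(u,\mathbf P)$. We may take $u$ long, except possibly for $C_r$ and $F_4$ with $p=2$, and $G_2$ with $p=3$. In those cases the special isogeny turns a short root element into a long one in type $B_r$ ($r\ge3$), $F_4$ or $G_2$. It preserves coranks and dimensions.

Let $u$ be a long root element and $\alpha_0$ the highest root. Then $c(u,\mathbf P_J)$ is the codimension, in the variety of long root subgroups, of those contained in $\mathbf P_J$. By the Bruhat decomposition, it is the least length of an element $w$ such that $w\alpha_0$ has coefficient at most $0$ at every simple root $\alpha_i$ with $i\notin J$.

Write $\alpha_0^\vee=\sum n_i\alpha_i^\vee$. Applied to the coroot of a long root, $s_i$ changes only the $i$th coefficient. It changes it by at most 1, unless the coroot is $\pm\alpha_i^\vee$. Hence a reduced word for $w$ contains $s_i$ at least $n_i$ times for each $i\notin J$.

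Outside types $A$ and $C$, the root $\alpha_0$ is a fundamental weight, say at the node $i_0$. Then $n_{i_0}=\langle\alpha_0,\alpha_0^\vee\rangle=2$. Also $s_{i_0}$ occurs in $w$, because it is the only simple reflection that moves $\alpha_0$. Whether or not $i_0\in J$, the length of $w$ exceeds $j$.

It remains to treat types $A$ and $C$, with $u$ a transvection. In type $A_{n-1}$, the same length formula gives $c(u,\mathbf P)=n-n'$, where $n'$ is the size of the largest Levi block. In type $C$, a transvection with root vector $v$ stabilizes a totally isotropic space exactly when that space lies in $v^\perp$. So $c(u,\mathbf P)$ is the dimension of the largest member of the isotropic flag defining $\mathbf P$.

In both types we are done unless, after reordering the Levi blocks, $\mathbf P$ stabilizes a flag $V_1\subset\dots\subset V_j$ with $\dim V_i=i$. For these flags we work directly with $g$.

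Put $V_0=0$, and let $E_i=V/V_i$ in type $A$ and $E_i=V_i^\perp/V_i$ in type $C$. A flag is built by choosing a line in each of $E_0,\dots,E_{j-1}$ in turn. It is fixed by $g$ when each line is an eigenline. This condition has codimension at least 2 in $\mathbb P(E_0)$, and at least 1 in $\mathbb P(E_i)$ if $g$ is not scalar on $E_i$. So the fixed flags for which $g$ is non-scalar on all of $E_0,\dots,E_{j-1}$ have codimension greater than $j$.

Otherwise, let $i$ be the first index with $g$ equal to a scalar $\lambda$ on $E_i$. Then $1\le i<j\le r$. The line chosen in $E_{i-1}$ lies in $(g-\lambda)E_{i-1}$. This space has dimension 1 in type $A$ and at most 2 in type $C$. That choice therefore has codimension at least $r-i+1$ in type $A$, and at least $2(r-i)\ge r-i+1$ in type $C$.

If $i\ge2$, the earlier choices contribute at least $i$, so the total is at least $r+1$. If $i=1$, we are in type $C$, since $\mathrm{supp}(g)\ge2$. Then $2r-2>r$ for $r\ge3$. Finally, if $r=2$, then $p$ is odd and $\mathbf P$ is a Borel subgroup. Steinberg's dimension formula gives $c(g,\mathbf P)=\frac12\dim g^{\mathbf G}\ge3$. ∎

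*Proof of Theorem B(a).* By (Q2), we may take $g$ as in Lemma 5. Let $x,y\in G$ be regular semisimple, and put
$$\mathbf X=\{a\in x^{\mathbf G}: a^{-1}g\in y^{\mathbf G}\}.$$
We detect the components of $\mathbf X$ by counting points over extension fields, a method used for instance in [GT2].

Let $s\to\infty$ through powers of $q$ such that $\mathbf G$ and the centralizers of $x,y$ split over $\mathbb F_s$, and all components of $\mathbf X$ are defined over $\mathbb F_s$. Put $H=\mathbf G(\mathbb F_s)$, with split Borel subgroup $B=TU$. Conjugating in $H$, we may assume $x,y\in T$.

Every element of $xU$ is conjugate to $x$. Thus, for $\chi\in\mathrm{Irr}(H)$, the value $\chi(x)$ is the trace of $x$ on the $U$-fixed vectors. It vanishes unless $\chi$ is a constituent of some $\mathrm{Ind}_B^H\theta$ with $\theta\in\mathrm{Irr}(T)$. In that case the fixed space has dimension at most $|W|$, so $|\chi(x)|,|\chi(y)|\le|W|$.

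Let $j$ be the dimension of the fixed space of the stabilizer $W_\theta$ in the reflection representation. We have $\mathrm{Irr}(T)\cong\Lambda/(s-1)\Lambda$, where $\Lambda$ is the weight lattice. Hence $O(s^j)$ characters $\theta$ have a given value of $j$. Each contributes at most $|W|$ characters $\chi$.

Suppose $j\ge1$. Then $W_\theta$ lies in a parabolic subgroup of corank $j$. After conjugating $\theta$, we may take this to be a subgroup $W_J$ from Lemma 5. Put $P=\mathbf P_J(\mathbb F_s)$.

By Mackey's formula, $\mathrm{Ind}_B^P\theta$ and $\mathrm{Ind}_B^H\theta$ both have inner product $|W_\theta|$ with themselves. So every irreducible constituent $\chi$ of the latter is induced from $P$. Therefore $|\chi(g)|/\chi(1)$ is at most the proportion of points of $H/P$ fixed by $g$, which is $O(s^{-j-1})$. These characters contribute $O(1/s)$ in total to the sum in (1).

There are boundedly many characters with $j=0$. The nontrivial ones contribute $o(1)$, by (Q4). Since the centralizers of $x$ and $y$ are connected, (1) gives
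$$|\mathbf X(\mathbb F_s)|=(1+o(1))\,s^{\dim\mathbf G-2r}.$$
By the Lang–Weil theorem, $\mathbf X$ has exactly one geometrically irreducible component of maximal dimension. Being unique, it is $F$-stable.

The variety $\mathbf X$ is cut out in $\mathbf G$ by prescribing the $r$ fundamental characters at $a$ and at $a^{-1}g$. So the degree of this component is bounded in terms of $r$. The uniform Lang–Weil estimate gives it an $\mathbb F_q$-point once $q\ge q_0(r)$. By Lang's theorem, this says that $g\in x^Gy^G$. ∎

## 5. Regular elements of order prime to $N$

**Lemma 6.** *The following holds for all but finitely many simply connected groups $G$ of rank $r\ge2$, other than Suzuki and Ree groups. If $p\mid N$ and $\omega(N)\le\max(3,r/2)$, then $G$ has a regular semisimple $N'$-element. In types $A$ and $C$ it has two with different characteristic polynomials. If $G$ is classical and $r\ge8$, these elements can be taken separable on the natural module.*

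*Proof.* **Case 1: $r\le7$, or $G=E_8(q)$.** We may assume $q$ is large. Consider $d=1,2,h$, where $h\ge3$ is the twisted Coxeter number. For $E_8$ also include $d=15$. These are regular numbers in the sense of Springer [Sp]. Thus, for each $d$, there is an $F$-stable torus $\mathbf S_d$ whose centralizer is a maximal torus, with $|\mathbf S_d^F|$ a power of the cyclotomic value $\Phi_d(q)$.

The pairwise greatest common divisors of these values divide an absolute constant. For each prime $\ell\ne p$ dividing $N$, discard one $d$ for which the $\ell$-part of $\Phi_d(q)$ is largest. Some $d$ remains. For this $d$, the $N'$-elements form a subgroup of bounded index in $\mathbf S_d^F$.

The non-regular elements form a proportion $O(1/q)$ of $\mathbf S_d^F$, and each class of $\mathbf G$ meets this torus in at most $|W|$ elements. The lemma follows in this case.

**Case 2: $G$ is classical and $r\ge8$.** At most $\lfloor r/2\rfloor-1$ primes other than $p$ divide $N$. It suffices to give $\lfloor r/2\rfloor$ patterns of separable block-diagonal elements whose orders involve pairwise disjoint sets of primes.

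Put $\tilde q=-q$ in the unitary case and $\tilde q=q$ otherwise. For $d\ge3$, let $m_d$ be the part of $|\Phi_d(\tilde q)|$ made up of primes modulo which $\tilde q$ has order $d$. These numbers are pairwise coprime and prime to 6.

By Zsigmondy's theorem, $m_d>1$ unless $(\tilde q,d)$ is $(2,6)$ or $(-2,3)$. Moreover,
$$m_d\ge|\Phi_d(\tilde q)|/d>6d\quad\text{for all but finitely many }(q,d).\tag{4}$$
Below, $\tau\ne1$ is a root of unity of order dividing the relevant $m_d$.

*Linear and unitary groups.* A block of size $d\ge3$ has eigenvalues $\tau^{\tilde q^i}$, and has determinant 1. A block of size 2 is an element of $\mathrm{SL}_2(q)\cong\mathrm{SU}_2(q)$, of order 4 for odd $q$ and of order 3 for even $q$. A block of size 1 is trivial.

Use the patterns $(a,n-a)$ with $0\le a<n/2$, where $n=r+1$. There are $\lfloor r/2\rfloor+1$ of them, and at most one is lost to a Zsigmondy exception.

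*Symplectic and orthogonal groups.* We use blocks of dimension $2a$ with eigenvalues $\tau^{\pm q^i}$:

* the block $a^-$, for $a\ge2$, uses $d=2a$;
* the block $a^+$, for odd $a\ge3$, uses $d=a$.

In the orthogonal case the sign is the type of the underlying space. For $q=2$, take the block $3^-$ to have order 9.

Let $\varepsilon$ be the type of the form in type $D$, and let $\varepsilon=+$ otherwise. In type $B$, append a trivial block of dimension 1.

If $r$ is odd, use $(a^\nu,(r-a)^-)$ for odd $a$ with $3\le a\le r$. Omit the second block when $a=r$, and choose $\nu$ so that the product of the signs is $\varepsilon$. This gives $(r-1)/2$ patterns.

If $r$ is even, use the unordered pairs $(a^\nu,(r-a)^{\varepsilon\nu})$, with $\nu=\pm$ and $a$ odd, $3\le a\le r-3$. There are at least $r/2-2$ of these. Add two more patterns:

* $(2^-,(r-2)^-)$ and $(4^-,(r-4)^-)$ if $\varepsilon=+$;
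* $(r^-)$ and $(2^-,4^-,(r-6)^-)$ if $\varepsilon=-$.

These elements have odd order. So in the orthogonal case they lie in $\Omega$ and lift to elements of the same order in the spin group.

In all types, different patterns use disjoint sets of primes. Within a pattern a block occurs at most twice, and it is repeated only if it is the largest block or $r\le10$. The largest block has $d\ge r/3$. By (4), outside finitely many groups, the largest block and any repeated block each have at least three possible characteristic polynomials. These are pairwise coprime. So every pattern gives at least two separable elements with different characteristic polynomials. ∎

## 6. Proof of Theorem A

By (Q1), assume $p\mid N$. We show that every nontrivial element of $S$ is a product of two $N'$-elements, discarding finitely many groups as needed.

**Suzuki groups, Ree groups and $\mathrm{Sp}_4(2^e)$.** Here $\omega(N)\le3$. With $s$ the field size, $S$ has three maximal tori of pairwise coprime orders:

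| Group | Orders |
|---|---|
| ${}^2B_2(s)$ | $s-1,\ s\pm\sqrt{2s}+1$ |
| ${}^2G_2(s)$ | $s-1,\ s\pm\sqrt{3s}+1$ |
| ${}^2F_4(s)$ | $(s-1)^2,\ (s\pm\sqrt{2s}+1)^2$ |
| $\mathrm{Sp}_4(s)$ | $(s\pm1)^2,\ s^2+1$ |

One of these tori has order prime to $N$. For large $s$ most of its elements are regular, so the set $Y$ of $N'$-elements has density $\eta\ge1/(2|W|)$.

We now argue as for large normal subsets in [LST2]. Write $1_Y=\sum c_\chi\chi$, so that $c_1=\eta$ and $\sum|c_\chi|^2=\eta$. For $g\ne1$ and large $s$, (Q4) gives
$$\frac{(1_Y*1_Y)(g)}{|S|}=\sum_\chi c_\chi^2\frac{\chi(g)}{\chi(1)}\ge\eta^2-\eta\max_{\chi\ne1}\frac{|\chi(g)|}{\chi(1)}>0.$$

**Groups covered by Theorem B.** In all remaining groups, Lemma 6 supplies a regular semisimple $N'$-element $x$. In types $A$ and $C$, Lemma 6 and (T) handle the images of transvections. Thus Theorem B(a) handles all but finitely many groups of any bounded rank. Theorem B(b) handles linear, unitary and odd-characteristic symplectic groups of large rank.

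**The other groups of large rank.** Let $G=\Omega_n^\pm(q)$, or $G=\mathrm{Sp}_n(q)$ with $q$ even. Take $x\in G$ to be a separable $N'$-element, and let $g\in G$ be non-central. By Lemma 4, we may assume $g=\pm g'$, where $k=\operatorname{rank}(g'-1)<n/20$.

Suppose $g'\notin G$. Then $q$ is odd, $G$ is orthogonal, $g=-g'$, and $g'$ is not unipotent. If $k=1$, then $g$ is semisimple and (Q2) applies. If $k\ge2$, apply Lemma 2 and Proposition 3 to $g'$, with $a=x^{-1}$ and $b=-x$. This gives $g\in x^Ix^I$.

Suppose $g'\in G$. It has the same image in $S$ as $g$, so assume $g=g'$. The space $[V,g]$ lies in a non-degenerate subspace of dimension at most $2k$. Hence, for every $m$ with $r/9\le m<r$, it lies in a non-degenerate subspace $U$ of dimension $2m$. In the orthogonal case $U$ can have either type.

Then $g$ is trivial on $U^\perp$ and is a non-central element of $\mathrm{Sp}(U)$ or $\Omega(U)$. Let $D$ be the set of orders of $q$ modulo the primes $\ell\ne p$ dividing $N$, so $|D|<r/2$. It suffices to choose $U$ so that its set in (Q3) misses $D$.

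In the symplectic case, take the sets $\{m,2m\}$ for odd $m\in[r/9,r)$. Also take the sets $\{m/2,m,2m\}$ for $m\in(r/2,r)$ divisible by 8. All these sets are pairwise disjoint. Their number is
$$\left(\tfrac49+\tfrac1{16}\right)r-O(1)>\tfrac r2,$$
so one of them misses $D$.

In the orthogonal case, take the triples $\{m,2m-2,2m\}$ for odd $m\in[r/9,r-2]$. They are pairwise disjoint, and there are more than $r/4$ of them. So one triple contains at most one element of $D$. Its three two-element subsets are the sets attached in (Q3) to $\Omega^+_{2m}(q)$, $\Omega^-_{2m}(q)$ and $\Omega^+_{2m+2}(q)$. One of these misses $D$. ∎

## 7. Rank one, optimality, and 2-elements

**Proposition 7.** *Let $S=\mathrm{PSL}_2(q)$, with $q\ge4$, have exponent $e$. For arbitrary $N$, the map $w_N$ fails to be surjective exactly when one of the following holds:*

1. *$e\mid N$;*
2. *$q\equiv3\pmod4$ and $e\mid2N$;*
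3. *$q$ is an odd power of $2$ and $e\mid3N$.*

*Proof.* Each condition implies $p\mid N$. By (Q1), we may assume $p\mid N$ and $e\nmid N$. Then all $N$th powers are semisimple, and some are nontrivial. By (Q2), only the nontrivial unipotent elements are in question.

Let $q$ be odd. If $e\nmid2N$, some $N$th power has order greater than 2. Its lifts $x$ and $-x$ have different traces, so (T) applies. If $e\mid2N$, the nontrivial $N$th powers are exactly the involutions. A nontrivial unipotent element is a product of two involutions exactly when $q\equiv1\pmod4$.

Let $q$ be even. If $e\nmid3N$, some $N$th power $x$ has $x^3\ne1$. Then $x$ and $x^2$ have different traces, so (T) applies. If $e\mid3N$, the nontrivial $N$th powers are exactly the elements of order 3. An involution is a product of two such elements exactly when $S$ contains $A_4$. This happens exactly when $q$ is an even power of 2. ∎

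**Proposition 8.** *Assume Schinzel's Hypothesis H. For each $n\ge5$ there are infinitely many primes $q$ such that $w_N$ is not surjective on $\mathrm{PSL}_n(q)$ for some $N$ with*
$$\omega(N)\le n/2+\pi(n+1)+3=(1/2+o(1))\,n.$$
*Here $\pi$ is the prime-counting function.*

*Proof.* We use an eigenspace obstruction like those in [LST2] and [Sh]. Let $q>n+1$ be prime, and put $D=\{1,\dots,\lfloor n/2\rfloor,n-1,n\}$. Let $N$ be the largest divisor of $|\mathrm{SL}_n(q)|$ involving only $q$ and the primes modulo which the order of $q$ lies in $D$.

An $N$th power in $\mathrm{SL}_n(q)$ is semisimple. Its eigenvalues other than 1 have degree in $(n/2,n-2]$ over $\mathbb F_q$. So it has a fixed space of dimension at least 2, and no eigenvalue in $\mathbb F_q\setminus\{1\}$.

Choose $\lambda\in\mathbb F_q^\times$ with $\lambda^n\ne1$, and put $g=\operatorname{diag}(\lambda^{1-n},\lambda,\dots,\lambda)$. Suppose $xy=\mu g$, where $x,y$ are $N$th powers and $\mu^n=1$. The fixed space of $y$ meets the $\lambda$-eigenspace of $g$ nontrivially. So $x$ has the eigenvalue $\mu\lambda\ne1$, a contradiction. Thus $w_N$ is not surjective.

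It remains to choose $q$. Put $L=((n+1)!)^2$, and consider the irreducible integer polynomials
$$t,\qquad1+Lt,\qquad\Phi_d(1+Lt)/\Phi_d(1)\quad(2\le d\le n).$$
Their product has no fixed prime divisor $\ell$. For $\ell\le n+1$, take $t=1$. For $\ell>n+1$, make $1+Lt$ a primitive root modulo $\ell$.

Hypothesis H gives infinitely many $t$ at which all these polynomials take prime values. For $q=1+Lt$, each $\Phi_d(q)$ with $d\le n$ then has at most one prime divisor exceeding $n+1$. Hence $\omega(N)\le1+|D|+\pi(n+1)$. ∎

*Proof of Corollary C.* By (Q1), assume $q$ is odd. For $\mathrm{PSL}_2(q)$, apply Proposition 7 with $N$ the odd part of the group order.

For higher rank we use two facts from [GLOST, §§2 and 7]. The groups $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ and $\Omega$ in odd characteristic contain regular semisimple 2-elements. Every real element of a finite group is a product of two 2-elements. By Theorem B and Lemma 4, only three kinds of element remain.

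* Transvections in $\mathrm{SL}_n(q)$ or $\mathrm{SU}_n(q)$ with $n\ge3$. These form one class, so they are real.
* Elements of support less than $n/20$ in $\Omega^\pm_n(q)$. Every element of the full orthogonal group is real [Wo]. These elements act as a scalar on a non-degenerate plane, so their centralizers map onto $\mathrm O/\Omega$. Hence they are real in $\Omega$.
* Symplectic transvections. Such an element $u$ lies in the unipotent radical of a Siegel parabolic subgroup of a natural $\mathrm{Sp}_4(q)$. Let $\zeta$ generate the Sylow 2-subgroup of $\mathbb F_{q^2}^\times$. Take $x$ in the Levi factor $\mathrm{GL}_2(q)$ with eigenvalues $\zeta,\zeta^q$. Its eigenvalues on the radical are $\zeta^2,\zeta^{q+1},\zeta^{2q}$, none of which is 1. So $xu$ is conjugate to $x$, and $u=x^{-1}(xu)$. ∎
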